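\documentclass{article}
\usepackage{latexsym,amsmath,amssymb,amsfonts}

\def\CC{\mathbb{C}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\mm{\mathfrak{m}}
\def\pp{\mathfrak{p}}
\def\hX{\widehat X}
\def\hL{\widehat L}
\def\hJ{\widehat J}
\def\re{\mathop{\rm Re}}
\def\im{\mathop{\rm Im}}

\title{Holomorphic Discs in the Complement of Nef Hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\maketitle

\begin{abstract}
A closed relatively spin Lagrangian which can be displaced in the complement of an almost complex hypersurface bounds a nonconstant holomorphic disc in that complement, provided no holomorphic sphere meets the hypersurface negatively. An example shows that this proviso cannot be dropped. For the empty hypersurface the result removes the spheres from Chekanov's bound on the displacement energy of such Lagrangians.
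\end{abstract}

\section{Introduction and Main Results}

By a theorem of Gromov \cite{Gromov}, every closed embedded Lagrangian in $\CC^n$ bounds a nonconstant holomorphic disc. Mohnke \cite[Theorem~1.4]{Mohnke} found such a disc in $(M\setminus\Sigma)\times\CC$ for Lagrangians in this manifold with bounded projection to $\CC$. He assumed that every nonconstant holomorphic sphere in $M$ has \emph{positive} intersection number with the hypersurface $\Sigma$. In particular $M\setminus\Sigma$ may contain no spheres at all. The reason is that Gromov's argument produces a bubble without telling whether it is a disc or a sphere. We show that for closed relatively spin Lagrangians only spheres of \emph{negative} intersection number have to be excluded, and that these are a true obstruction. We begin with some terminology (compare \cite{ALP,Mohnke,Sikorav}).

\begin{definition}
A symplectic manifold with an almost complex structure $(X,\omega,J)$ is {\em geometrically bounded (g.b.)} if it carries a complete metric, with an upper bound on the sectional curvature and a positive lower bound on the injectivity radius, for which $\omega$ is bounded and $\omega(v,Jv)\ge c|v|^2$ with $c>0$. A properly embedded Lagrangian is g.b.~if it has bounded second fundamental form and its intrinsic distance is at most a constant times the ambient distance whenever the latter is small.

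A {\em hypersurface} $\Sigma$ is a finite, possibly empty, union of properly embedded $J$-complex submanifolds $\Sigma_j$ of real codimension two, with weights $a_j>0$. We put $\Sigma\cdot v=\sum a_j\,\Sigma_j\cdot v$. We call $\Sigma$ {\em nef up to area $E$} if $\Sigma\cdot v\ge0$ for all holomorphic spheres $v$ of area $\omega(v)\le E$, and {\em nef} if this holds for every $E$.
\end{definition}

Lagrangians are embedded and connected, and $\Delta$ is the closed unit disc. A Lagrangian $L\subset X$ is \emph{relatively spin} if it is orientable and $w_2(L)$ extends to a class in $H^2(X;\ZZ_2)$. The structure $J$ is never assumed to be generic.

\begin{theorem}\label{product}
(i) Let $\Sigma$ be a nef hypersurface in a g.b.~manifold $(M,\omega,J)$. Every closed relatively spin Lagrangian $L\subset M\times\CC$ contained in $(M\setminus\Sigma)\times\{|z|\le r\}$ bounds a nonconstant $(J\oplus i)$-holomorphic disc in $(M\setminus\Sigma)\times\CC$ of area at most $\pi r^2$.\\
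(ii) There are a K\"ahler blow-up $M$ of $\CC^4$ at finitely many points, Euclidean at infinity and with exceptional divisor $\Sigma$, and a Lagrangian $L\cong S^1\times S^4$ in $(M\setminus\Sigma)\times\CC$, such that every holomorphic disc in $(M\setminus\Sigma)\times\CC$ with boundary on $L$ is constant.
\end{theorem}

\begin{remark}
(1) Chekanov \cite{Chekanov} (see also Oh \cite{Oh2}) proved that the displacement energy of a closed Lagrangian is at least the area of some nonconstant holomorphic disc {\em or sphere}. That one can find a disc is known under further hypotheses, such as monotonicity (see e.g.~\cite{Albers}) or asphericity of $L$ (see \cite{Fukaya,FaisalLi}). Floer theory in a divisor complement is developed for monotone Lagrangians in \cite{DaemiFukaya}.\\
(2) Fukaya, Oh, Ohta and Ono \cite{FOOO,FOOOpoly} allow arbitrary spheres. Their theory counts {\em stable} discs, and a stable disc may be a constant disc with spheres attached. Such a configuration is no disc in the sense of Theorem~\ref{product}. Perturbing $J$ does not settle the matter, since the discs for nearby structures could degenerate to it. Our main task is to show that these configurations cannot account for the displacement of $L$.
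\end{remark}

Part (i) is a case of a statement about Hamiltonian displacement. Let $H:[0,1]\times X\to\RR$ have bounded first and second derivatives along $X$. Denote its Hamiltonian vector field by $X_{H_t}$, its flow by $\phi^t$, and put $\|H\|=\int_0^1(\sup H_t-\inf H_t)\,dt$. We say that $H$ \emph{displaces} $L$ if $\phi^1(L)$ has positive distance from $L$.

\begin{theorem}\label{main}
Let $\Sigma$ be a hypersurface in a g.b.~manifold $(X,\omega,J)$ and let $L$ be a g.b.~Lagrangian disjoint from $\Sigma$. Suppose that $L$ is displaced by a Hamiltonian $H$ whose vector field is tangent to each $\Sigma_j$, and that $\Sigma$ is nef up to some area $E>\|H\|$. Assume one of the following:\\
(a) every nonconstant holomorphic sphere in $X\setminus\Sigma$ of area at most $E$ has positive Chern number;\\
(b) $L$ is closed and relatively spin.\\
Then there is a nonconstant holomorphic disc $u:(\Delta,\partial\Delta)\to(X\setminus\Sigma,L)$ with $\omega(u)\le E$.

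In case (b), given any Riemannian metric on $L$, the disc can be chosen with $\mathop{\rm diam}u(\partial\Delta)\ge\delta$, where $\delta>0$ depends only on the Riemannian manifold $L$.
\end{theorem}

Mohnke's theorem is the case $X=M\times\CC$ with $H$ a function on $\CC$; under his hypothesis (a) holds vacuously. Our proof of (a) combines his intersection argument with the energy estimate of \cite{Oh2}. The substance of the theorem is (b), where the spheres in the complement are arbitrary. Its proof uses the virtual chains of \cite{FOOO}, in the form recalled in Theorem~\ref{fooo}. Case (a) and Theorem~\ref{product}(ii) do not use them. We do not know whether the conclusion holds when both (a) and (b) fail.

\medskip
{\em Proof of Theorem~\ref{product}(i).} Holomorphic spheres in $M\times\CC$ lie in fibres $M\times\{z\}$, so $\Sigma\times\CC$ is nef. For each $E>\pi r^2$ the disc $\{|z|\le r\}$ is displaced by a compactly supported Hamiltonian on $\CC$ with $\|H\|<E$. Theorem~\ref{main} gives a disc of area at most $E$ in the complement. By Gromov compactness the areas of holomorphic discs on $L$ take finitely many values below any bound, so we may let $E\downarrow\pi r^2$. $\Box$

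\medskip
The theorem says something even when there is no hypersurface.

\begin{corollary}
A closed relatively spin Lagrangian with finite displacement energy $e(L)$ in a g.b.~manifold $(X,\omega,J)$ bounds a nonconstant $J$-holomorphic disc of area at most $e(L)$. In particular, let $X$ be any closed symplectic manifold. If such a Lagrangian bounds no nonconstant disc for one tame $J$, then it is not displaceable, whichever spheres pass through it.
\end{corollary}

{\em Proof.} Take $\Sigma=\emptyset$ and let $E\downarrow e(L)$ as above. $\Box$

\begin{corollary}
Let $M$ be a closed symplectic $4$-manifold with a tame $J$. Let $\Sigma$ be a closed connected embedded holomorphic curve which is not a sphere of negative self-intersection. Then every closed orientable Lagrangian in $(M\setminus\Sigma)\times\CC$ bounds a nonconstant holomorphic disc in $(M\setminus\Sigma)\times\CC$.
\end{corollary}

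{\em Proof.} A sphere with $\Sigma\cdot v<0$ would be a branched cover of $\Sigma$, making $\Sigma$ a sphere of negative self-intersection. Orientable $3$-manifolds are spin. $\Box$

\section{Proof of Theorem~\ref{main}}

Reparametrizing time, we may assume $H_t=0$ for $t$ near $0$ and $1$. Identify $\Delta\setminus\{\pm1\}$ conformally with the strip $\RR\times[0,1]\ni(s,t)$. Choose a smooth family of functions $\rho_R:\RR\to[0,1]$, $R\ge0$, supported in $[-R-1,R+1]$, nondecreasing for $s\le0$ and nonincreasing for $s\ge0$. We require $\rho_0=0$, and $\rho_R=1$ on $[-R,R]$ when $R\ge1$. Fix $p\in L$ and a small ball $B\subset X\setminus\Sigma$ around $p$. Consider the $1$-forms on $\Delta$ with values in vector fields on $X$
$$
A_R=\rho_R(s)X_{H_t}\,dt+\nu_R .
$$
Here $\nu_R$ is a smooth family of perturbations, with $\nu_0=0$, which vanish outside $\Delta\times B$ and to infinite order over $\partial\Delta$. In case (b) we take $\nu_R=0$. A \emph{solution} with parameter $R$ is a smooth map $u:(\Delta,\partial\Delta)\to(X,L)$ for which $du-A_R(u)$ is complex linear.

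\begin{lemma}\label{energy}
There is $R_0\ge1$ such that the following holds for all uniformly small $\nu_R$. Every solution has $\omega(u)\ge-E$, and no solution with parameter $R_0$ has $\omega(u)\le0$.
\end{lemma}

{\em Proof.} Put $\xi=du-\rho_RX_{H_t}dt$. Since $\xi-\nu_R$ is complex linear and $J$ is uniformly tamed, we have $\omega(\xi\partial_s,\xi\partial_t)\ge c_0|\xi|^2-C_0|\nu_R|^2$ with constants $c_0,C_0>0$. Integration by parts gives
$$
\iint\omega(\xi\partial_s,\xi\partial_t)\,ds\,dt\le\omega(u)+\Big|\iint\rho_R'(s)H_t(u)\,ds\,dt\Big|\le\omega(u)+\|H\|.
$$
The $L^2$-norm of a $1$-form is conformally invariant and $E>\|H\|$. So for small $\nu_R$ we get $c_0\|\xi\|^2_{L^2}\le\omega(u)+E$, which proves the first claim. For $R\ge1$ and $|s|\le R$ the path $t\mapsto(\phi^t)^{-1}u(s,t)$ joins $L$ to $(\phi^1)^{-1}L$. The maps $\phi^t$ are uniformly bi-Lipschitz and $H$ displaces $L$. Hence $\int_0^1|\xi\partial_t|^2dt\ge c'$ for a constant $c'>0$. Any $R_0\ge1$ with $2R_0c_0c'>E$ will do. $\Box$

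\medskip
Following Gromov we pass to graphs. Regard $\Delta$ as a subset of the torus $T=\CC/(4\ZZ+4i\ZZ)$, extend $A_R$ by zero, and define on $X\times T$
$$
J_R(v,\zeta)=\big(Jv+A_R(i\zeta)-JA_R(\zeta),\ i\zeta\big).
$$
For $R\le R_0$ these structures are uniformly tamed by $\omega+K\omega_T$, where $\omega_T$ is the area form and $K$ is large. The submanifold $L\times\partial\Delta$ is Lagrangian. The projection to $T$ is holomorphic. It is constant on holomorphic spheres, and on a holomorphic disc it is a Blaschke product of some \emph{degree} $d\ge0$. Curves of degree $0$ are $J$-holomorphic curves in a fibre. Discs of degree $1$ are, up to parametrization, graphs of solutions.

\begin{lemma}\label{count}
Let $u$ be a solution and $v_1,\dots,v_l$ be $J$-holomorphic spheres, or discs with boundary on $L$, such that
$$
\omega(u)+\sum\omega(v_k)=0,\qquad \Sigma\cdot u+\sum\Sigma\cdot v_k=0 .
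$$
Then each $v_k$ has area at most $E$. Moreover $u$ and the discs $v_k$ miss $\Sigma$, and each sphere $v_k$ either misses $\Sigma$ or lies in it.
\end{lemma}

{\em Proof.} The area bound follows from Lemma~\ref{energy}. A connected holomorphic curve which is not contained in an almost complex submanifold of codimension two meets it in isolated points of positive index \cite[Lemma~2.3]{Mohnke}. This applies to the discs $v_k$. It also applies to the graph of $u$, because $A_R$ is tangent to $\Sigma_j$ and so $\Sigma_j\times T$ is $J_R$-complex. The spheres have $\Sigma\cdot v_k\ge0$ by hypothesis. Thus all terms of the second sum vanish, and positivity of the local indices gives the assertion. $\Box$

\medskip
{\em Case (a).} Suppose there is no disc as claimed. Choose $\nu_R$ generic. Then the pairs $(R,u)$, where $0<R<R_0$ and $u$ is a solution with $u(1)=p$, form a manifold of local dimension $\mu(u)+1$, with $\mu$ the Maslov index. Indeed, an element of the cokernel of the universal linearized problem vanishes on the nonempty open set $u^{-1}(B)$, and then everywhere by unique continuation.

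Let $\mathcal M$ consist of the pairs with $0\le R\le R_0$, $u(1)=p$ and $[u]=0\in H_2(X,L)$. There is none at $R=R_0$. At $R=0$ there is only the constant map, which is regular. So $\mathcal M$ is a $1$-manifold with one boundary point, and it cannot be compact.

The graphs have bounded area and pass through $(p,1)$. By the monotonicity lemma they remain in a compact set \cite{Sikorav}. By Gromov compactness \cite{Frauenfelder} some sequence in $\mathcal M$ therefore converges to a stable curve made of the graph of a solution $u$ and curves $v_k$ in fibres, not all constant. Lemma~\ref{count} applies. Since the stable curve is connected, none of its components lies in $\Sigma\times T$. By our supposition all discs among the $v_k$ are constant, and hence $u(1)=p$. The nonconstant $v_k$ are thus spheres in $X\setminus\Sigma$ of area at most $E$, and (a) gives $\mu(u)\le-2$. Also $\omega(u)<0$, so the parameter of $u$ is neither $0$ nor $R_0$. Then $u$ belongs to a manifold of negative dimension, a contradiction.

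\medskip
{\em Case (b).} Choose an embedding $\iota:L\to\RR^N$ with an open tubular neighbourhood $\mathcal N\subset(-1,1)^N$ and projection $\varpi:\mathcal N\to L$. Choose $\delta>0$ such that the convex hull of $\iota(F)$ lies in $\mathcal N$ for every $F\subset L$ of diameter less than $\delta$. We shall derive a contradiction from the following assumption.
\begin{quote}
$(*)$ The boundary of every holomorphic disc $(\Delta,\partial\Delta)\to(X\setminus\Sigma,L)$ of area at most $E$ has diameter less than $\delta$.
\end{quote}

Fukaya, Oh, Ohta and Ono showed that the obstructions to Floer theory vanish if the rational homology of the Lagrangian injects into that of the ambient manifold \cite[Section~3.8]{FOOO}. This is not our situation. However, we shall enlarge $X$ so that all relevant bubbles lie in an open set which \emph{retracts} onto the Lagrangian, and run their argument there. The discs are lifted by solving a Dirichlet problem, a device familiar from \cite{Bishop}.

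Extend $\iota$ to a compactly supported smooth map $X\to\RR^N$ and put
\begin{eqnarray*}
\hX&=&X\times T\times T\times T^N\ \ni\ (x,z,\theta,w),\\
\hL&=&\{x\in L,\ z\in\partial\Delta,\ \im\theta=0,\ \re w=\iota(x)\}.
\end{eqnarray*}
The coordinate $\theta$ takes over the role of the parameter. Fix a smooth function $R:T\to[0,R_0]$ with $R(\theta)=0$ for $|\re\theta|\le\frac12$ and $R(\theta)=R_0$ for $|\re\theta-2|\le\frac12$. Define
$$
\hJ=J_{R(\theta)}\oplus i\oplus i,\qquad
\Omega=\omega+K\omega_T+K\omega_T+\kappa\sum_{j=1}^Nd\big(\re w_j-\iota_j(x)\big)\wedge d\im w_j ,
$$
where the two copies of $\omega_T$ belong to $z$ and $\theta$. The form $\Omega$ is closed and vanishes on $\hL$. Let $Y$ be a tangent vector with components $Y'$ along $X\times T\times T$ and $Y''$ along $T^N$. Then
$$
\Omega(Y,\hJ Y)\ge c|Y'|^2+\kappa|Y''|^2-C\kappa|Y'||Y''|
$$
with $c,C>0$ independent of $\kappa$. So for small $\kappa>0$ the form $\Omega$ is symplectic and $(\hX,\Omega,\hJ)$ is g.b. The Lagrangian $\hL$ is diffeomorphic to the product of $L$ with a torus. It is closed, connected and relatively spin.

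On a $\hJ$-holomorphic sphere $z$, $\theta$ and $w$ are constant. On a disc with boundary on $\hL$ the coordinate $\theta$ is constant and real, and $(x,z)$ is a $J_{R(\theta)}$-holomorphic disc. The coordinate $w$ lifts to a holomorphic map $\Delta\to\CC^N$, and for a suitable lift
\begin{equation}\label{harmonic}
\re w\ \mbox{ is the harmonic extension of }\ \iota\circ x|_{\partial\Delta}.
\end{equation}

We view the degree $d$, and (by projection to $X$) the area $\omega$ and the intersection number with $\Sigma$, as homomorphisms on $H_2(\hX,\hL)$. Let $\Gamma\subset H_2(\hX,\hL)$ be the monoid generated by the classes of holomorphic discs and of holomorphic spheres which occur in stable discs. Let $\beta_0\in\Gamma$ be the class of the discs
\begin{equation}\label{trivial}
z\longmapsto(x,z,\theta,\iota(x)+iy),\qquad x\in L,\quad\theta\in[-\tfrac12,\tfrac12],\quad y\in\RR^N .
\end{equation}
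It satisfies $d(\beta_0)=1$, $\mu(\beta_0)=2$ and $\omega(\beta_0)=\Sigma\cdot\beta_0=0$. Throughout, a constant disc, with or without a tree of spheres attached, counts as a stable disc. Let $\Gamma'\subset\Gamma$ be the submonoid generated by the classes of stable discs, and put
$$
S=\{\beta\in\Gamma'\mid\beta_0-\beta\in\Gamma'\}=S_0\cup S_1,
$$
where the index is the degree. The set $S$ is finite by Gromov compactness, and it contains all summands in $\Gamma'$ of its elements. Finally let
\begin{eqnarray*}
V&=&\{\tfrac12<|z|<\tfrac32,\ |\im\theta|<1,\ \re w\in\mathcal N\}\subset\hX,\\
r(x,z,\theta,w)&=&\big(\varpi(\re w),\ z/|z|,\ \re\theta,\ \iota\varpi(\re w)+i\im w\big).
\end{eqnarray*}
Then $r:V\to\hL$ is a smooth retraction which does not depend on $x$.

\begin{proposition}\label{location}
(i) Under assumption $(*)$, every stable disc with class in $S_0$ lies in $V$.\\
(ii) No stable disc with class in $S_1$ has $|\theta-2|\le\frac12$. Those with $|\theta|\le\frac12$ are, up to constant components, the discs (\ref{trivial}). These are regular.
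\end{proposition}

{\em Proof.} (i) If $\gamma\in S_0$, then $\beta_0-\gamma$ is a sum of classes of holomorphic curves, one of degree $1$ and the others of degree $0$. Project these curves, and the components of the given stable disc of class $\gamma$, to $X$. Lemma~\ref{count} applies to this collection. So each disc component of the stable disc projects to a disc in $X\setminus\Sigma$ of area at most $E$. A harmonic map into $\RR^N$ takes its values in the convex hull of its boundary values. By $(*)$ and (\ref{harmonic}) the disc components therefore lie in $V$. The spheres attached to them lie in $V$ because $z,\theta,w$ are constant on spheres.

(ii) A class $\beta\in S_1$ has $\omega(\beta)\le0$, since $\beta_0-\beta$ is represented by curves of degree $0$. The component of degree $1$ of the stable disc thus comes from a solution $u$ with $\omega(u)\le\omega(\beta)\le0$. If $R(\theta)=R_0$ this contradicts Lemma~\ref{energy}. If $R(\theta)=0$, then $u$ is $J$-holomorphic. So $x$ is constant on all components, and by (\ref{harmonic}) so is $w$. The linearized problem at (\ref{trivial}) is the direct sum of that of the identity map of $\Delta$ and of $\overline\partial$ with a constant totally real boundary condition. Both are surjective. $\Box$

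\medskip
We now state the result we need from \cite[Theorem~3.8.9]{FOOO}; the operators are constructed in Sections~3.5, 3.8, 7.2 and~7.4 there. It holds for any closed relatively spin Lagrangian, and we phrase it for $\hL$. Chains on $\hL$ are graded by codimension. Only $k$ and $\beta$ below arbitrary fixed bounds on $k$ and $\Omega(\beta)$ are considered, and $q^\beta$ is a formal variable with $q^\beta q^{\beta'}=q^{\beta+\beta'}$.

\begin{theorem}[Fukaya--Oh--Ohta--Ono]\label{fooo}
There is a subcomplex $\mathcal C$ of the rational smooth singular chain complex of $\hL$, whose inclusion induces an isomorphism in homology, with the following structure. For $k\ge0$ and $\beta\in\Gamma'$ there are multilinear maps $\mm_{k,\beta}:\mathcal C^k\to\mathcal C$ of degree $2-k-\mu(\beta)$, cyclically symmetric multilinear maps $\pp_{k,\beta}$ from $\mathcal C^k$ to the rational chains of $\hX$, and cycles $G_\beta$ in $\hX$. We have $\mm_{0,0}=0$ and $\mm_{1,0}=\pm\partial$, and $\pp_{1,0}$ is the inclusion up to sign. If $b=\sum_{\beta\ne0}b_\beta q^\beta$ with $b_\beta\in\mathcal C$ of degree $1-\mu(\beta)$, and
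$$
o=\sum_\beta o_\beta q^\beta=\sum_{k,\beta}\mm_{k,\beta}(b,\dots,b)\,q^\beta,
$$
then
\begin{equation}\label{relation}
\sum_{i,j,\beta}\pp_{i+j+1,\beta}(\underbrace{b,\dots,b}_i,o,\underbrace{b,\dots,b}_j)\,q^\beta
=\partial\sum_{k,\beta}\pm\pp_{k,\beta}(b,\dots,b)\,q^\beta\pm\sum_{\beta\neq0} G_\beta q^\beta .
\end{equation}
\end{theorem}

Equation (\ref{relation}) is the sum over $k$ of their structure equations for the cyclic tensors $b^{\otimes k}$; see also \cite{GST} for a de~Rham version in the regular case. The moduli spaces split according to $\beta\in H_2(\hX,\hL)$, and we have kept the pieces apart. The book \cite{FOOO} is written for closed manifolds and compatible structures. These assumptions serve only to give Gromov compactness; see \cite{FOOOconstr} for the Kuranishi structures in the tame, noncompact setting.

We also use the definition of these chains. The chain $\mm_{k,\beta}(P_1,\dots,P_k)$ comes from the space of stable discs of class $\beta$ with $k$ boundary points on $P_1,\dots,P_k$, evaluated at one further boundary point. For $\pp_{k,\beta}$ the further point is interior. The cycle $G_\beta$ comes from the spaces $\overline{\mathcal M}_{0,2}(\alpha)\times_{ev_2}\hL$ of stable spheres, evaluated by $ev_1$, where $\alpha\in H_2(\hX)$ maps to $\beta$. In each case one takes the zero set of a perturbation of the Kuranishi map, which may be arbitrarily small. Given $\epsilon>0$ we may therefore assume:
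\begin{quote}
(P1) Each point in the support of $\mm_{k,\beta}(P_1,\dots,P_k)$, of $\pp_{k,\beta}(P_1,\dots,P_k)$ or of $G_\beta$ is within $\epsilon$ of a stable disc of class $\beta$ which passes within $\epsilon$ of the support of every $P_i$.

(P2) The top-dimensional chain $\mm_{0,\beta_0}$ has local degree $\pm1$ at the points of $\hL$ with $\theta=0$.
\end{quote}
For (P2) we use Proposition~\ref{location}(ii): over $\{|\theta|<\frac12\}$ the unperturbed space of discs with one boundary point is regular, and evaluation is a diffeomorphism. We take $\epsilon<\frac16$ so small that $V$ contains the $\epsilon$-neighbourhood of the compact set swept out by the stable discs with class in $S_0$. Then for $\gamma\in S_0$ the cycle $G_\gamma$ and all values of $\pp_{k,\gamma}$ are chains in $V$.

\begin{proposition}\label{bounding}
There is $b=\sum_{\gamma\in S_0\setminus\{0\}}b_\gamma q^\gamma$ such that $o_\gamma=0$ for all $\gamma\in S_0$.
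\end{proposition}

{\em Proof.} Let $\gamma\in S_0\setminus\{0\}$. We first show that $r_*G_\gamma$ bounds in $\hL$. The coordinates $z,\theta,w$ are constant on stable spheres, and $r$ depends only on them. So $r\circ ev_1=ev_2$ on $\overline{\mathcal M}_{0,2}(\alpha)\times_{ev_2}\hL$, and after a small perturbation the two maps are still homotopic. Thus $[r_*G_\gamma]$ is the sum over $\alpha$ of the intersections of $\hL$ with the (locally finite) classes $ev_{2*}[\overline{\mathcal M}_{0,2}(\alpha)]^{\rm vir}$. These classes vanish by the fundamental class axiom of Gromov--Witten theory \cite{FO}: as $\alpha\ne0$, the map $ev_2$ factors through $\overline{\mathcal M}_{0,1}(\alpha)$, whose virtual dimension is smaller by two.

We have $o_0=0$. Treat the other classes $\gamma\in S_0$ in order of increasing $\Omega(\gamma)$. The coefficient $b_\gamma$ enters $o_\gamma$ only through the term $\pm\partial b_\gamma$, and it does not enter the coefficients of $o$ treated earlier. Put $b_\gamma=0$ for the moment. By induction $o_{\gamma'}=0$ for all proper summands $\gamma'$ of $\gamma$. The coefficient of $q^\gamma$ in (\ref{relation}) therefore reads
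$$
o_\gamma=\partial(\mbox{a chain in }V)\pm G_\gamma .
$$
Apply $r_*$. As $r_*o_\gamma=o_\gamma$, the chain $o_\gamma$ bounds in $\hL$, and hence in $\mathcal C$. So there is a choice of $b_\gamma$ which makes it vanish. $\Box$

\medskip
Fix this $b$ and let $Z$ be the coefficient of $q^{\beta_0}$ on the left of (\ref{relation}). Spheres have degree $0$, so $G_{\beta_0}=0$, and (\ref{relation}) shows that $Z$ is a cycle. In those terms of $Z$ where $\pp$ carries a class of degree $1$, the argument $o$ contributes a coefficient $o_\gamma$ with $\gamma\in S_0$. These terms vanish by Proposition~\ref{bounding}. Therefore $Z$ is a sum of chains
\begin{equation}\label{terms}
\pp_{k,\gamma}\big(\dots,\mm_{l,\beta}(\dots),\dots\big),\qquad\gamma\in S_0,\ \beta\in S_1,
\end{equation}
where the dots are coefficients of $b$ and all classes involved add up to $\beta_0$. In particular $Z$ lies in $V$, and $r_*Z$ is a cycle in $\hL$.

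If $\beta=\beta_0$ in (\ref{terms}), then $\gamma=0$ and no $b$ occurs, so the term is $\pm\mm_{0,\beta_0}$. Recall that $\theta$ is constant on each stable disc. By (P1) and Proposition~\ref{location}(ii), no term (\ref{terms}) meets $\{\re\theta=2\}$, and no term with $\beta\ne\beta_0$ meets $\{\re\theta=0\}$. The retraction $r$ preserves $\re\theta$. Using (P2), we see that the top-dimensional part of $r_*Z$ has local degree $0$ at $\theta=2$ and local degree $\pm1$ at $\theta=0$. This is impossible for a cycle in the closed connected oriented manifold $\hL$. Hence $(*)$ is false, which proves the theorem. $\Box$

\section{Proof of Theorem~\ref{product}(ii)}

Lemma~\ref{finite} below provides a Lagrangian $L\cong S^1\times S^4$ in $\CC^5$ and points $x_1,\dots,x_l\notin L$ such that every nonconstant holomorphic disc on $L$ passes through one of them. The complex lines joining $x_j$ to $L$ form the image of a smooth map $L\to\CC P^4$. This image has measure zero since $5<8$. After a unitary change of coordinates we may thus assume that the projection $\pi:\CC^4\times\CC\to\CC^4$ satisfies $\pi(x_j)\notin\pi(L)$ for all $j$.

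Let $M$ be the blow-up of $\CC^4$ at the points $\pi(x_j)$. Give it a K\"ahler form which is standard outside small balls disjoint from $\pi(L)$. Then $L$ is Lagrangian in $(M\setminus\Sigma)\times\CC$. A holomorphic disc in this manifold with boundary on $L$ is a holomorphic disc in $\CC^5$ missing every $x_j$, so it is constant. $\Box$

\begin{remark}
Here $L$ is spin and the complement contains no nonconstant holomorphic sphere. So both (a) and (b) hold, and nefness is the only hypothesis of Theorem~\ref{main} which fails.
\end{remark}

It remains to find the Lagrangian. The idea of achieving regularity by moving the boundary condition is due to Oh \cite{Oh1}; we give a direct argument in the real analytic setting.

\begin{lemma}\label{finite}
There are a Lagrangian $L\cong S^1\times S^4$ in $\CC^5$ and a finite subset of $\CC^5\setminus L$ which meets every nonconstant holomorphic disc with boundary on $L$.
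\end{lemma}

{\em Proof.} Put $Q=S^1\times S^4$ and write $\omega=d\lambda$ on $\CC^5$. Ekholm, Eliashberg, Murphy and Smith \cite[Corollary~1.6]{EEMS} constructed a Lagrangian embedding $Q\subset\CC^5$ for which the generator $\beta$ of $H_2(\CC^5,Q)\cong\ZZ$ of positive area has $\mu(\beta)=-2$. Extend it to a symplectic embedding $\Psi_0$ of a disc bundle in $T^*Q$. Then $\Psi_0^*\lambda=\lambda_{\rm can}+a\,d\varphi+dg_0$, where $d\varphi$ is the angular form of $S^1$. Approximate $\Psi_0,g_0$ by real analytic $\Psi_1,g_1$. The form $\Psi_1^*\lambda-\lambda_{\rm can}-a\,d\varphi-dg_1$ is a small analytic primitive of $\Psi_1^*\omega-\omega_{\rm can}$. Moser's method thus yields an analytic symplectic embedding $\Psi$, close to $\Psi_0$, of a smaller disc bundle.

Let $\mathcal H$ be a separable Hilbert space of analytic functions which is continuously and densely included in $C^\infty(Q)$, for instance the image of $L^2(Q)$ under the heat operator at time one. For small $h\in\mathcal H$ we obtain analytic Lagrangians $L_h=\Psi(\mathop{\rm graph}dh)$, for which $\beta$ still has positive area and Maslov index $-2$. By reflection, holomorphic discs on $L_h$ extend holomorphically across $\partial\Delta$. Call a disc \emph{good} if its boundary curve has a point of nonzero velocity whose image is attained only once by that curve. This condition is $C^1$-open.

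{\em For generic $h$ all good discs are regular.} Holomorphic discs on $L_h$ correspond to the zeros of
$$
F(h,\gamma)=\Pi_-(\Psi\circ dh\circ\gamma),\qquad\gamma\in W^{2,2}(S^1,Q),
$$
where $\Pi_-$ projects onto the negative Fourier modes. The derivative in $\gamma$ is a Riemann--Hilbert operator of index $5+\mu$. Let $u$ be a good disc and let $\tau$ be the angle on $\partial\Delta$. A functional annihilating the image of $dF$ at $u$ has the form $\int\omega(\xi,\cdot)\,d\tau$, where $\xi$ has only negative Fourier modes. Varying $\gamma$ shows that $\xi$ is tangent to $L_h$. So $\bar\xi$ solves a Riemann--Hilbert problem with analytic boundary condition, and $\xi$ is analytic.

Varying $h$, and identifying $L_h$ with $Q$, gives $\int df(\xi)\,d\tau=0$ for all $f\in\mathcal H$, and by density for all smooth $f$. Take $f$ supported near a short embedded arc which the boundary curve traverses only once. Functions vanishing on the arc show that $\xi$ is tangent to it. General functions then show that $\xi=c\,\partial_\tau u$ there, with $c$ constant. By analyticity this identity holds on the whole circle. But $\partial_\tau u$ has only positive Fourier modes, so $\xi=0$. The Sard--Smale theorem now gives the claim. Fix such an $h$ and put $L=L_h$.

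{\em Simple discs are good.} A disc is called simple if its injective points are dense. Its boundary is a nonconstant analytic closed curve. After removing finitely many points from the image, this curve is a covering of finitely many embedded analytic arcs. Suppose two intervals of $\partial\Delta$ covered the same arc in the same direction. The analytic transition map between them would extend to a local biholomorphism $\sigma$ preserving the inner side of $\partial\Delta$, with $u\circ\sigma=u$. This contradicts simplicity. If every arc were covered once in each direction, the area $\int_{\partial\Delta}u^*\lambda$ would be zero. So some arc is covered exactly once.

The good discs of class $m\beta$ form a manifold of dimension $5-2m$, on which the three-dimensional group $\mathop{\rm Aut}\Delta$ acts with discrete stabilizers. Hence every simple disc has class $\beta$. By Lazzarini's theorem \cite{Lazzarini}, the domain of any nonconstant holomorphic disc $u$ on $L$ can be cut along a graph into finitely many pieces, on each of which $u$ factors through a simple disc $v_j$ by a surjection of some degree $m_j\ge1$, with $[u]=\sum m_j[v_j]$. Thus the image of $u$ contains that of a disc of class $\beta$. If $[u]=\beta$, there is a single piece, of degree one, and $u$ is itself simple.

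Consequently the discs of class $\beta$ modulo $\mathop{\rm Aut}\Delta$ form a $0$-manifold. It is compact because $\beta$ has the least positive area, and so it is finite. None of these discs is contained in $L$, since each has positive area. Choose one point outside $L$ on each of them. $\Box$

\end{document}
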